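\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\hil}{\mathsf H}
\newcommand{\To}{\mathsf T}
\newcommand{\Cut}{\mathcal C}
\newcommand{\Nl}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Propagation of regularity for rough BO solutions]{On the propagation of regularity in rough solutions of the Benjamin--Ono equation}
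\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one-sided regularity propagates in solutions of the Benjamin--Ono equation throughout the well-posedness range $H^s(\R)$, $s>-1/2$. If the datum belongs to $H^r((x_0,\infty))$ for some real $r\ge s$, then the solution belongs to $H^r((\beta,\infty))$ for every $\beta\in\R$ and every $t>0$. It also gains half a derivative locally, after integration in time, and depends continuously on the datum in these norms. Isaza, Linares and Ponce obtained such bounds for data in $H^{3/2}(\R)$ and $r=2,5/2,3,\dots$ As a by-product we obtain Kato's smoothing effect for all $s>-1/2$.
\end{abstract}

\maketitle

\section{Introduction}

We study real valued solutions of the initial value problem (IVP) for the Benjamin--Ono (BO) equation
\begin{equation}\label{bo}
\begin{cases}
\p_t u-\hil\p_x^2 u+u\,\p_x u=0,\qquad x,t\in\R,\\
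u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here $\hil$ is the Hilbert transform,
\begin{equation}\label{hilbert}
\hil f(x)=\frac1\pi\,{\rm p.v.}\!\int\frac{f(x')}{x-x'}\,dx',\qquad \widehat{\hil f}(\xi)=-i\sgn(\xi)\widehat f(\xi).
\end{equation}
The equation goes back to the work of Benjamin \cite{Be} and Ono \cite{On} on internal waves in fluids of great depth. A Lax pair for it was found by Nakamura \cite{Na} and by Bock and Kruskal \cite{BK}.

Well-posedness of \eqref{bo} in $H^s(\R)$ was obtained for $s\ge 3/2$ by Ponce \cite{Po}, for $s>9/8$ by Kenig and Koenig \cite{KK}, for $s\ge1$ by Tao \cite{Ta}, and for $s\ge0$ by Ionescu and Kenig \cite{IK}. A fuller history is given in \cite{GGM}. Using integrability, G\'erard, Kappeler and Topalov \cite{GKT} on the torus, and Killip, Laurens and Vi\c san \cite{KLV} on the line, reached every $s$ above the scaling exponent $-1/2$. We shall work with the solutions given by the following result.

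\begin{TA}[{\cite[Theorems 1.1 and 1.2]{KLV}}]
Let $s>-1/2$ and $T>0$. The map $u_0\mapsto u$, which assigns to a real datum in $H^\infty(\R)$ the global $H^\infty$ solution of \eqref{bo}, has a unique continuous extension from $H^s(\R)$ to $C([-T,T]:H^s(\R))$. If $-1/2<s<0$ and $\|u_0\|_{H^s}\le A$, then
\begin{equation}\label{talbut}
\sup_{t\in\R}\|u(t)\|_{H^s}\le C(s,A).
\end{equation}
\end{TA}

The bound \eqref{talbut} is due to Talbut \cite{Tal}.

Isaza, Linares and Ponce \cite{ILP2} discovered that, for $u_0\in H^{3/2}(\R)$, additional derivatives of the datum on a right half-line are inherited by the solution on every right half-line at all positive times (see Theorem B below). Our main result says that this is true for all the solutions in Theorem A and for every real order of regularity. For an open interval $I$, we denote by $H^r(I)$ the space of restrictions to $I$ of elements of $H^r(\R)$, with the quotient norm.

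\begin{theorem}\label{main}
Let $s>-1/2$, $r\ge s$ and $x_0\in\R$. Suppose that
\begin{equation}\label{hyp}
\|u_0\|_{H^s(\R)}+\|u_0\|_{H^r((x_0,\infty))}\le A,
\end{equation}
and let $u$ be the solution of \eqref{bo} given by Theorem A. Then for all $v\ge0$, $T>0$ and $\epsilon>0$,
\begin{equation}\label{concl}
\begin{split}
&\sup_{0\le t\le T}\|u(t)\|^2_{H^r((x_0+\epsilon-vt,\infty))}\\
&\qquad+\sup_{\beta\ge x_0+\epsilon}\int_0^T\|u(t)\|^2_{H^{r+1/2}((\beta-vt,\,\beta+1-vt))}\,dt\le C(s,r,v,T,\epsilon,A).
\end{split}
\end{equation}
Moreover, $t\mapsto u(\cdot-vt,t)$ is continuous from $[0,T]$ to $H^r((x_0+\epsilon,\infty))$. If $u_0^n\to u_0$ both in $H^s(\R)$ and in $H^r((x_0,\infty))$, and $u^n$ are the corresponding solutions, then the left side of \eqref{concl} with $u^n-u$ in place of $u$ tends to zero.
\end{theorem}

For $s<0$ the square of an element of $H^s(\R)$ need not be defined, and Theorem A provides $u$ only as a limit of smooth solutions. The case $r=s$ of Theorem \ref{main} is Kato's smoothing effect \cite{Ka}, and it shows that this limit does satisfy the equation.

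\begin{theorem}\label{kato}
Let $s>-1/2$ and $\|u_0\|_{H^s}\le A$. Then for every $T>0$,
\begin{equation}\label{katoest}
\sup_{\beta\in\R}\int_{-T}^T\|u(t)\|^2_{H^{s+1/2}((\beta,\beta+1))}\,dt\le C(s,T,A).
\end{equation}
In particular $u\in L^2_{\rm loc}(\R^2)$, and $\p_tu-\hil\p_x^2u+\frac12\p_x(u^2)=0$ in the sense of distributions.
\end{theorem}

\begin{remark}\label{rem1}
(a) The IVP \eqref{bo} is ill-posed in $H^s(\R)$ for $s<-1/2$, see \cite[Section 1]{KLV}. So, apart from the critical endpoint, the range of $s$ is the largest one in which there can be a continuous flow.

(b) If $u(x,t)$ is a solution, so is $u(-x,-t)$. Thus regularity on a left half-line propagates to the right for negative times.

(c) Local smoothing for the BO equation at nonnegative regularity is classical, see \cite{GV,Po}. The point of Theorem \ref{kato} is the range $-1/2<s<0$.
\end{remark}

We record two consequences. The first extends a corollary in \cite{ILP2}.

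\begin{corollary}\label{cor1}
Let $u$ be a solution as in Theorem A and let $r\ge s$. If $u(t_1)\notin H^r((a,\infty))$ for some $t_1,a\in\R$, then $u(t)\notin H^r((\beta,\infty))$ for all $t<t_1$ and all $\beta\in\R$.
\end{corollary}

\begin{corollary}\label{cor2}
Let $u_0\in H^s(\R)$ with $s>-1/2$; for instance, let $u_0\in L^p(\R)$ with $1<p\le2$. If $u_0$ vanishes on a right half-line, then $u(t)\in C^\infty(\R)$ for every $t>0$. If $u_0$ has compact support, then $u(t)\in C^\infty(\R)$ for every $t\ne0$.
\end{corollary}

The closest earlier result is the following.

\begin{TB}[\cite{ILP2}]
Let $u_0\in H^{3/2}(\R)$ and $\p_x^mu_0\in L^2((x_0,\infty))$ for an integer $m\ge2$. Then for all $v,T>0$ and $R>\epsilon>0$,
\[
\sup_{0\le t\le T}\int_{x_0+\epsilon-vt}^\infty(\p_x^mu)^2\,dx+\int_0^T\!\!\int_{x_0+\epsilon-vt}^{x_0+R-vt}(|\p_x|^{1/2}\p_x^mu)^2\,dx\,dt<\infty .
\]
If $u_0$ has $m+1/2$ derivatives in $L^2$ on each half-line $(x_1,\infty)$, $x_1>x_0$, the analogous bound holds with half a derivative more in both terms.
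\end{TB}

\begin{remark}
(a) Theorem B corresponds to $s=3/2$ and $r\in\{m,m+1/2\}$ in \eqref{concl}. It is observed in \cite{ILP2} that the same proof works for $s>9/8$, by \cite{KK}. The phenomenon was first found for the generalized KdV equations \cite{ILP1}, where non-integer orders were treated in \cite{KLPV}. For other dispersions see \cite{Me1,Me2,FMR,GR} and the survey \cite{LP}. These works use weighted energy estimates, which are closed with a bound for $\p_xu$ in $L^1_TL^\infty_x$. No such bound is available in our setting.

(b) We keep from \cite{ILP2} the moving cut-offs, the induction in steps of half a derivative, and the use of the commutator estimate of \cite{BC}. The energy estimates, however, are made on the linear equation $\p_tz=Pz$, where $(L,P)$ is the Lax pair in the form used in \cite{Wu,KLV}. From \cite{KLV} we take the fact that the positive frequency part of the solution solves this linear equation, and the use of the resolvent of $L$ at negative regularity. The unitary propagator is built as in G\'erard \cite{Ge}. The idea of deriving local smoothing by localizing a low regularity conservation law appears, for KdV, in Killip and Vi\c san \cite{KV}.

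What we add is the identity of Lemma \ref{identity} and the argument based on it. In that identity no derivative falls on the solution of \eqref{bo}, and the rough part of the line is seen only through a smooth factor that decays like $|x|^{-3/2}$. Hence local smoothing in $L^2$ is enough to control the rough part. Higher orders are reached by applying powers of the Lax operator of the \emph{truncated} solution.

(c) The proof depends on integrability. Unlike that of \cite{ILP2}, it does not apply to the nonlinearities $u^k\p_xu$ with $k\ge2$.
\end{remark}

Section 2 contains the function spaces, the commutator and product estimates, and the identities for the Lax pair. Theorem \ref{main} is proved in Section 3, and the remaining statements are deduced from it at the end of that section.

\section{Preliminaries}

We write $D=-i\p_x$, $\la f,g\ra=\int f\bar g\,dx$ and $\|f\|_{H^a}=\|(1+|D|)^af\|_{L^2}$. A prime denotes $\p_x$. Let $\Pi=\frac12(I+i\hil)$ be the projection onto positive frequencies, and set $\Pi_-=I-\Pi$, $f_+=\Pi f$, $f_-=\Pi_-f$ and $H^a_+=\Pi H^a$. For real $f$ we have $f=2\re f_+$.

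Our cut-off functions belong to the classes
\[
\Cut=\{\chi\in C^\infty(\R;\R):\chi'\in C_0^\infty(\R)\},\qquad \Cut_\alpha=\{\chi\in\Cut:\supp\chi\subset(\alpha,\infty)\}.
\]
Fix a real $\phi\in C_0^\infty((-1,1))$ whose translates $\phi_j=\phi(\cdot-j)$ satisfy $\sum_{j\in\Z}\phi_j^2=1$. For functions on $\R\times[0,T]$ define
\[
\|f\|_{Y^a}=\sup_{j\in\Z}\|\phi_jf\|_{L^2_TH^a},\qquad \|f\|_{X^a}=\|f\|_{L^\infty_TH^a}+\|f\|_{Y^{a+1/2}}.
\]
Multiplication by a function that is bounded together with all its $x$-derivatives is bounded on these spaces. The operator $\p_x$ lowers the index by one, and $L^\infty_TH^{a+1/2}\subset X^a$. If $\psi\in C_0^\infty(\R)$, then uniformly over the translates of $\psi$,
\begin{equation}\label{pair}
\|\psi f\|_{L^2_TH^a}\le C\|f\|_{Y^a},\qquad \int_0^T|\la\psi f,g\ra|\,dt\le C\|f\|_{Y^a}\|g\|_{Y^{-a}}.
\end{equation}
If $\chi,\tilde\chi\in\Cut$ and $\tilde\chi=1$ on $\supp\chi$, then Leibniz' rule gives, for integers $k\ge0$,
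\begin{equation}\label{ell}
\|\chi f\|_{X^a}\le C\big(\|\chi D^kf\|_{X^{a-k}}+\|\tilde\chi f\|_{X^{a-1}}\big).
\end{equation}

For $\chi\in\Cut$ we put $K_\chi=[\Pi;\chi]=\frac i2[\hil;\chi]$. Thus
\begin{equation}\label{K}
\chi\Pi f=\Pi(\chi f)-K_\chi f,\qquad\text{and}\qquad \Pi_-(\chi f)=-K_\chi f\quad\text{if } f=\Pi f.
\end{equation}
We use the generalization of Calder\'on's commutator estimate due to Baj\v sanski and Coifman \cite{BC} (see also \cite[Lemma 3.1]{DMP}): for integers $l,m\ge0$,
\begin{equation}\label{BCest}
\|\p_x^l[\hil;\chi]\p_x^mf\|_{L^2}\le C_{l,m}\|\p_x^{l+m}\chi\|_{L^\infty}\|f\|_{L^2}.
\end{equation}
We shall also need the spatial decay of $\p_xK_\chi h$, in the following form.

\begin{lemma}\label{comm}
Let $\chi\in\Cut$, $a\in\R$, and let $N\ge0$ be an integer. Then
\begin{gather}
\|K_\chi h\|_{H^N}\le C\|h\|_{H^{-N}},\label{c1}\\
\|f\,\p_xK_\chi h\|_{L^2_TH^a}\le C\|h\|_{L^\infty_TH^{-N}}\|f\|_{Y^a},\label{c2}\\
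\int_0^T\big(|\la f\,\p_xK_\chi h,g\ra|+|\la fg,\p_xK_\chi h\ra|\big)dt\le C\|h\|_{L^\infty_TH^{-N}}\|f\|_{Y^a}\|g\|_{Y^{-a}}.\label{c3}
\end{gather}
The constants do not depend on $T$ and are uniform over the translates of $\chi$.
\end{lemma}

\begin{proof}
The bound \eqref{c1} follows from \eqref{BCest}. Let $\supp\chi'\subset[-R,R]$ with $R\ge1$. We claim that for every $l\ge1$,
\begin{equation}\label{decay}
|\p_x^lK_\chi h(x)|\le C_l(1+|x|)^{-3/2}\|h\|_{H^{-N}}.
\end{equation}
For $|x|\le2R$ this follows from \eqref{c1}, with a larger $N$, and Sobolev's inequality. For $x>2R$ we have by \eqref{hilbert}
\[
\p_x^lK_\chi h(x)=\frac{i(-1)^l\,l!}{2\pi}\int\frac{\chi(x')-\chi(R)}{(x-x')^{l+1}}\,h(x')\,dx'.
\]
As a function of $x'$, the kernel is supported in $(-\infty,R]$ and its $H^N$ norm is $O(x^{-l-1/2})$. The case $x<-2R$ is symmetric, so \eqref{decay} holds.

Now replace $\chi$ by $\chi(\cdot-x_1)$. By \eqref{decay},
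\[
\|\phi_jf\,\p_xK_\chi h\|_{H^a}\le C(1+|j-x_1|)^{-3/2}\|h\|_{H^{-N}}\|\phi_jf\|_{H^a}.
\]
Inserting $1=\sum\phi_j^2$ and summing in $j$ we get \eqref{c2} and \eqref{c3}.
\end{proof}

By \eqref{K} with $\chi=\phi_j$ and \eqref{c1}, the projection $\Pi$ is bounded on $X^a$ and on $Y^a\cap L^\infty_TH^{-N}$.

Next we recall the product rule in Sobolev spaces, see \cite[Theorem 8.3.1]{Ho}.

\begin{lemma}\label{prod}
If $a+b\ge0$, $d\le\min(a,b)$ and $d<a+b-1/2$, then $\|fg\|_{H^d}\le C\|f\|_{H^a}\|g\|_{H^b}$. Consequently $\|fg\|_{Y^d}\le C\|f\|_{L^\infty_TH^a}\|g\|_{Y^b}$.
\end{lemma}

In particular,
\begin{equation}\label{mult}
\|wf\|_{H^{a-1}}\le C\|w\|_{H^\sigma}\|f\|_{H^a}\qquad\text{if }\ \sigma>-\tfrac12,\quad -\sigma\le a\le\sigma+1.
\end{equation}
Also, the inequality $\|f\|_{L^4}^2\le C\|f\|_{L^2}\|f\|_{H^{1/2}}$ and the embedding $L^1\subset H^{-1}$ give
\begin{equation}\label{L4}
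\|fg\|_{Y^0}+\|fg\|_{L^\infty_TH^{-1}}\le C\|f\|_{X^0}\|g\|_{X^0}.
\end{equation}

Finally we describe the Lax pair, in a frame that moves to the left with speed $\nu\ge0$. Let $\To_wf=\Pi(wf)$. For real $w\in H^\infty$ set
\[
\Nl(w)=\hil w''-2ww'-\nu w',
\]
and define on $H^\infty_+$
\[
L_w=D-\To_w,\qquad P_w=-i\p_x^2-2\p_x\To_w+2w_+'-\nu\p_x.
\]
The next lemma is known \cite{Wu,Ge,KLV}. We include the proof to fix the signs.

\begin{lemma}\label{lax}
The operator $P_w$ is skew-symmetric, and
\begin{equation}\label{laxid}
P_ww_+=\Pi\Nl(w),\qquad [P_w;L_w]=-\To_{\Nl(w)}.
\end{equation}
If $q\in C^1([0,T]:H^\infty)$ is a real solution of $\p_tq=\Nl(q)$, then there are unitary operators $U(t)$ on $L^2_+$ with the following properties. For $f\in H^\infty_+$, the function $z=U(t)f$ is the unique solution in $C^1([0,T]:H^\infty_+)$ of $\p_tz=P_qz$, $z(0)=f$. Moreover,
\begin{equation}\label{inter}
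L_{q(t)}U(t)=U(t)L_{q(0)},\qquad q_+(t)=U(t)q_+(0).
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{laxid} follows from $\Pi(w^2)=2\Pi(ww_+)-w_+^2$. Expanding $L_w^2$ one finds
\[
P_w=i(L_w^2-\nu L_w)+B_w,\qquad B_w=i\big(\To_{\hil w'}-\To_w^2-\nu\To_w\big),
\]
so $P_w$ is skew-symmetric. Since $[\To_w;D]=i\To_{w'}$ and $i\hil w'=w_+'-w_-'$,
\[
[P_w;L_w]=[B_w;L_w]=-\To_{\hil w''}+2\To_{w_-'}\To_w+2\To_w\To_{w_+'}+\nu\To_{w'}=-\To_{\Nl(w)}.
\]
The operator $B_q$ is skew-adjoint on $L^2_+$ and bounded on each $H^k_+$. Hence the solution of $\p_tV=B_qV$, $V(0)=I$, is unitary on $L^2_+$ and invertible on each $H^k_+$. From $\p_tL_q=[B_q;L_q]$ we get $L_{q(t)}V(t)=V(t)L_{q(0)}$. The operator $L_{q(0)}$ is self-adjoint, and its $k$-th power has domain $H^k_+$. So we may take
\[
U(t)=V(t)\exp\big(it(L_{q(0)}^2-\nu L_{q(0)})\big).
\]
Uniqueness follows from skew-symmetry. Together with \eqref{laxid} it gives $q_+(t)=U(t)q_+(0)$.
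\end{proof}

All our energy estimates come from the following identity.

\begin{lemma}\label{identity}
Let $q\in H^\infty$ be real, $\chi\in\Cut$ and $y,z\in H^\infty_+$. Then $Q_\chi(y,z):=\la\chi P_qy,z\ra+\la\chi y,P_qz\ra$ is given by either of the formulas
\begin{align}
Q_\chi(y,z)&=-2\la\chi'L_qy,z\ra+\la(\nu\chi'+i\chi'')y,z\ra\notag\\
&\qquad+2\la q\,\p_xK_\chi y,z\ra+2\la qy,K_\chi\p_xz\ra,\label{id1}\\
Q_\chi(y,z)&=-2\la\chi'(D-q)y,z\ra+\la(\nu\chi'+i\chi'')y,z\ra\notag\\
&\qquad+2\la q\,\p_xK_\chi y,z\ra+2\la qy,\p_xK_\chi z\ra.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
By skew-symmetry, $Q_\chi(y,z)=\la[\To_\chi;P_q]y,z\ra$. Using \eqref{K} we compute
\begin{align*}
[\To_\chi;-i\p_x^2-\nu\p_x]y&=-2\To_{\chi'}Dy+\Pi\big((\nu\chi'+i\chi'')y\big),\\
[\To_\chi;-2\p_x\To_q]y&=2\To_{\chi'}\To_qy+2\p_x[\To_q;\To_\chi]y\\
&=2\To_{\chi'}\To_qy+2\p_x\Pi(qK_\chi y)+2\p_x\Pi\big(\chi\Pi_-(qy)\big),\\
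[\To_\chi;2q_+']y&=-2\Pi(q_+'K_\chi y)=-2\Pi(q'K_\chi y).
\end{align*}
In the last equality we used that $q_-'K_\chi y$ has only negative frequencies. Adding these,
\[
[\To_\chi;P_q]y=-2\To_{\chi'}L_qy+\Pi\big((\nu\chi'+i\chi'')y\big)+2\Pi(q\,\p_xK_\chi y)+2\p_x\Pi\big(\chi\Pi_-(qy)\big).
\]
The inner product of the last term with $z$ is $-2\la qy,\Pi_-(\chi z')\ra=2\la qy,K_\chi z'\ra$. This proves \eqref{id1}. To pass to \eqref{id2}, note that
\[
\la\chi'\To_qy,z\ra=\la qy,\Pi(\chi'z)\ra=\la\chi'qy,z\ra+\la qy,K_{\chi'}z\ra,
\]
and that $K_\chi\p_x+K_{\chi'}=\p_xK_\chi$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Lowering $s$ if necessary, we assume that $-1/2<s<0$. Until Step 6 we also assume that $u_0\in H^\infty(\R)$, so that all computations are justified. For $0<\lambda\le1$ put
\begin{equation}\label{scale}
q(x,t)=\frac\lambda2\,u(x_0+\lambda x-v\lambda^2t,\lambda^2t),\qquad \nu=\lambda v.
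\end{equation}
Then $\p_tq=\Nl(q)$ and $\|q(t)\|_{H^s}\le\lambda^{s+1/2}\|u(\lambda^2t)\|_{H^s}$. By \eqref{talbut} we can choose $\lambda=\lambda(s,A)$ so that
\[
\sup_t\|q(t)\|_{H^s}\le\delta,\qquad \|q(0)\|_{H^r((0,\infty))}\le M=M(s,r,A).
\]
Here $\delta>0$ will be fixed in Step 1 and depends \emph{only on $s$}. We rename $T/\lambda^2$ as $T$, and we write $P=P_q$ and $\Lambda=L_q+1$.

In Steps 1--5, for a normed space $Z$, the statement $f\in Z$ means that $\|f\|_Z$ is bounded by a constant depending only on $Z$, $s$, $r$, $\nu$, $T$, $M$ and the cut-off functions involved. The statement
\[
f\in Z[\alpha]
\]
means that $\chi f\in Z$ for each $\chi\in\Cut_\alpha$. With this convention, \eqref{concl} follows from
\begin{equation}\label{goal}
q\in X^r[0].
\end{equation}
By \eqref{K} and \eqref{c1}, for any $N$,
\begin{equation}\label{pseudo}
\begin{aligned}
f\in L^p_TH^{-N}\ \text{ and }\ f\in L^p_TH^a[\alpha]&\quad\Longrightarrow\quad\Pi f\in L^p_TH^a[\alpha],\\
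f\in L^\infty_TH^{-N}\ \text{ and }\ f\in X^a[\alpha]&\quad\Longrightarrow\quad\Pi f\in X^a[\alpha].
\end{aligned}
\end{equation}

\medskip
\noindent\underline{Step 1. Smoothing from $H^{-1/2}$ to $L^2$.}
By \eqref{mult} we may take $\delta$ so small that
\begin{equation}\label{small}
\|q(t)f\|_{H^{-1/2}}\le\tfrac12\|f\|_{H^{1/2}}\qquad\text{for all } f\in H^{1/2}(\R).
\end{equation}
Then $\frac12(1+D)\le\Lambda\le\frac32(1+D)$ as forms on $H^{1/2}_+$, and the reverse inequalities hold for the inverses. By \eqref{inter}, $\la\Lambda^{\pm1}U(t)f,U(t)f\ra$ is independent of $t$. With interpolation this gives
\begin{equation}\label{Ubd}
\|U(t)f\|_{H^a}\le\sqrt3\,\|f\|_{H^a},\qquad |a|\le1/2.
\end{equation}

Let $f\in H^\infty_+$, $z=U(t)f$ and $y=\Lambda^{-1}z=U(t)\Lambda(0)^{-1}f$. Then $L_qy=z-y$ and $\|y\|_{H^{1/2}}\le2\|z\|_{H^{-1/2}}$. Take $\chi(x)=\int_{-\infty}^x\phi_j^2$. By \eqref{id1},
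\[
\begin{split}
\frac d{dt}\la\chi y,z\ra+2\|\phi_jz\|_{L^2}^2&=\underbrace{\la((2+\nu)\chi'+i\chi'')y,z\ra}_{A_1}\\
&\quad+\underbrace{2\la qy,K_\chi\p_xz\ra}_{A_2}+\underbrace{2\la q\,\p_xK_\chi y,z\ra}_{A_3}.
\end{split}
\]
The quantities $\la\chi y,z\ra$ and $A_1$ are bounded by $C\|f\|^2_{H^{-1/2}}$. So is $A_2$, by \eqref{small} and \eqref{c1}. For $A_3$ we use \eqref{c3} with $a=0$. Integrating in time and taking the supremum in $j$, we find
\begin{equation}\label{boot}
\|z\|_{Y^0}^2\le C(\nu,T)\|f\|_{H^{-1/2}}^2+C_0\|f\|_{H^{-1/2}}\|q\|_{Y^0}\|z\|_{Y^0},
\end{equation}
where $C_0$ depends only on $\phi$. We now fix $\delta$ so that, in addition to \eqref{small}, $4C_0\delta\le1$.

Apply \eqref{boot} first to $z=q_+$. Since $\|q\|_{Y^0}\le2\|q_+\|_{Y^0}<\infty$, the last term is at most $\frac12\|q_+\|^2_{Y^0}$ and can be absorbed. This bounds $\|q\|_{Y^0}$. Returning to \eqref{boot} with a general $f$, we conclude that
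\begin{equation}\label{base}
q\in X^{-1/2},\qquad \|U(\cdot)f\|_{X^{-1/2}}\le C\|f\|_{H^{-1/2}}.
\end{equation}

\medskip
\noindent\underline{Step 2. Smoothing for the linear flow in $H^a$, $|a|\le1/2$.}
Let $z\in C^1([0,T]:H^\infty_+)$ satisfy
\begin{equation}\label{lin}
\p_tz=Pz+F.
\end{equation}
Let $\eta\in C_0^\infty(\R)$ be real and $\chi(x)=\int_{-\infty}^x\eta^2$. Taking real parts in \eqref{id2},
\[
\begin{split}
\frac d{dt}\int\chi|z|^2dx&+2\la D(\eta z),\eta z\ra-2\la q\eta z,\eta z\ra\\
&=\nu\|\eta z\|_{L^2}^2+4\re\la q\,\p_xK_\chi z,z\ra+2\re\la\chi F,z\ra.
\end{split}
\]
Since $\Pi_-(\eta z)=-K_\eta z$, we have by \eqref{c1}
\[
\la D(\eta z),\eta z\ra\ge\|\eta z\|_{H^{1/2}}^2-\|\eta z\|_{L^2}^2-C\|z\|^2_{H^{-1/2}}.
\]
Also $2|\la q\eta z,\eta z\ra|\le\|\eta z\|^2_{H^{1/2}}$ by \eqref{small}. Now \eqref{pair}, \eqref{c3}, \eqref{base} and Gronwall's inequality yield
\begin{equation}\label{L2est}
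\begin{split}
\sup_{0\le t\le T}\int\chi|z|^2dx&+\|\eta z\|^2_{L^2_TH^{1/2}}\\
&\le C\Big(\int\chi|z(0)|^2dx+\int_0^T\!\!\int\chi|F|^2dx\,dt+\|z\|^2_{X^{-1/2}}\Big),
\end{split}
\end{equation}
uniformly over the translates of $\eta$.

\begin{proposition}\label{global}
For $|a|\le1/2$ and $f\in H^\infty_+$ one has $\|U(\cdot)f\|_{X^a}\le C\|f\|_{H^a}$.
\end{proposition}

\begin{proof}
The case $a=-1/2$ is \eqref{base}, and the case $a=0$ follows from \eqref{L2est} with $\eta=\phi_j$. Interpolating the maps $f\mapsto\phi_jU(\cdot)\Pi f$ and using \eqref{Ubd}, we get the range $-1/2\le a\le0$. In particular $q\in Y^{s+1/2}$.

Now let $a=1/2$, $\|f\|_{H^{1/2}}=1$ and $z=U(t)f$. Then
\[
Dz=U(t)\Lambda(0)f-z+\Pi(qz).
\]
The first two terms belong to $Y^0$ by \eqref{base}. Since $z\in L^\infty_TH^{1/2}$ and $s+1/2>0$, Lemma \ref{prod} and \eqref{small} give $qz\in Y^0\cap L^\infty_TH^{-1/2}$. Hence $\Pi(qz)\in Y^0$, and so $z\in Y^1$. A second interpolation finishes the proof.
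\end{proof}

\noindent\underline{Step 3. One-sided estimates for the linear equation.}

\begin{proposition}\label{oneside}
Let $\alpha\ge0$ and $b\in\{0,1/2\}$. Let $z\in C^1([0,T]:H^\infty_+)$ solve \eqref{lin}, with
\[
z\in X^{-1/2},\qquad z(0)\in H^b[\alpha],\qquad F\in L^2_TH^b[\alpha].
\]
If $b=1/2$, assume also that $q\in X^0[\alpha]$. Then $z\in X^b[\alpha]$.
\end{proposition}

\begin{proof}
It suffices to show that $z\in X^b[\beta]$ for each $\beta>\alpha$. Choose a real $\eta_0\in C_0^\infty((\alpha,\beta))$ with $\int\eta_0^2=1$, and $\theta\in\Cut_\alpha$ with $\theta=1$ on $[\inf\supp\eta_0,\infty)$. Let $\eta$ be any translate of $\eta_0$ to the right, and let $\chi(x)=\int_{-\infty}^x\eta^2$. Then $\theta=1$ on $\supp\chi$. All the bounds below are uniform over these translates.

\smallskip
\noindent\underline{Case $b=0$}: The right side of \eqref{L2est} is bounded. Taking $\eta=\eta_0$ we get $z\in L^\infty_TL^2[\beta]$. Each set $[j-1,j+1]\cap[\beta,\infty)$ is covered by a fixed number of right translates of an open interval on which $|\eta_0|$ is bounded below. So a partition of unity gives $z\in Y^{1/2}[\beta]$.

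\smallskip
\noindent\underline{Case $b=1/2$}: By the previous case and the hypothesis, $\theta z\in X^0$ and $\theta q\in X^0$. Put $m=\theta^2qz$. By \eqref{L4},
\begin{equation}\label{m}
m,\ \Pi m\in Y^0\cap L^\infty_TH^{-1}.
\end{equation}
Define
\[
y=\Pi(\chi z)=\chi z+K_\chi z,\qquad h=\Lambda y,\qquad E=\la\Lambda y,y\ra.
\]
By \eqref{small}, $E$ is comparable to $\|y\|^2_{H^{1/2}}$, and $\|h\|_{H^{-1/2}}\le CE^{1/2}$. Since $qy=\chi m+qK_\chi z$, we can write
\begin{equation}\label{h}
\begin{split}
h&=\chi(Dz-\Pi m)+h_1,\\
h_1&=(\chi-i\chi')\theta z+(D+1)K_\chi z-K_\chi m-\Pi(qK_\chi z).
\end{split}
\end{equation}
The functions $K_\chi z$ and $K_\chi m$ belong to $L^\infty_TH^N$ for every $N$. Hence $qK_\chi z$ belongs to $X^{-1/2}$ and to $X^0[\alpha]$, and by \eqref{pseudo} so does $\Pi(qK_\chi z)$. Also $\chi Dz=\chi D(\theta z)\in X^{-1}$. Therefore
\begin{equation}\label{hb}
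h_1\in X^{-1/2},\qquad\theta h_1\in Y^{1/2},\qquad h\in X^{-1}.
\end{equation}

From $\p_t\Lambda=[P;\Lambda]$ we obtain
\[
\frac12\frac{dE}{dt}=\re\la\p_ty-Py,h\ra=\re\big(\la\chi F,h\ra+Q_\chi(z,h)\big).
\]
By \eqref{id2} and the relation $\chi'qz=\chi'm$, this reads
\begin{equation}\label{E}
\begin{split}
\frac12\frac{dE}{dt}=\re\Big(&\underbrace{\la\chi F,h\ra}_{A_1}\ \underbrace{-\,2\la\chi'(Dz-m),h\ra}_{A_2}+\underbrace{\la(\nu\chi'+i\chi'')\theta z,h\ra}_{A_3}\\
&+\underbrace{2\la q\,\p_xK_\chi z,h\ra}_{A_4}+\underbrace{2\la qz,\p_xK_\chi h\ra}_{A_5}\Big).
\end{split}
\end{equation}

First, $|A_1|\le C\|\theta F\|^2_{H^{1/2}}+E$.

The term $A_2$ provides the smoothing. By \eqref{h} and Young's inequality,
\[
\re A_2\le-\int\chi\chi'|Dz|^2dx+C\int\chi'\big(|m|^2+|\Pi m|^2\big)dx+2\big|\la\chi'(D(\theta z)-m),\theta h_1\ra\big|.
\]
The time integrals of the last two terms are bounded by \eqref{pair}, \eqref{m} and \eqref{hb}, because $D(\theta z)-m\in Y^{-1/2}$.

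Again by \eqref{pair},
\[
\int_0^T|A_3|\,dt\le C\|\theta z\|_{Y^{1/2}}\|h\|_{Y^{-1/2}}\le C.
\]

The terms $A_4$ and $A_5$ involve $q$ on the whole line. We split
\[
A_4=2\la\theta q\,\p_xK_\chi z,\chi Dz\ra+2\la q\,\p_xK_\chi z,h_1-\chi\Pi m\ra,
\]
and apply \eqref{c3} with $a=1/2$ and with $a=0$, respectively. This gives
\[
\int_0^T|A_4|\,dt\le C\|z\|_{L^\infty_TH^{-1}}\big(\|\theta q\|_{Y^{1/2}}\|\chi Dz\|_{Y^{-1/2}}+\|q\|_{Y^0}\|h_1-\chi\Pi m\|_{Y^0}\big)\le C.
\]
Finally, by \eqref{c3} and \eqref{hb},
\[
\int_0^T|A_5|\,dt\le C\|h\|_{L^\infty_TH^{-1}}\|q\|_{Y^0}\|z\|_{Y^0}\le C.
\]

Since $E(0)\le C\|\theta z(0)\|^2_{H^{1/2}}$, Gronwall's inequality applied to \eqref{E} yields
\[
\sup_{0\le t\le T}\|y\|^2_{H^{1/2}}+\int_0^T\!\!\int\chi\chi'|\p_xz|^2dx\,dt\le C.
\]
As $\chi z=y-K_\chi z$, the first term gives $z\in L^\infty_TH^{1/2}[\beta]$. The second gives $z\in Y^1[\beta]$, by the covering argument used above.
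\end{proof}

\noindent\underline{Step 4. The gain of half a derivative.}
We now show that, on the right, a suitable derivative of $q_+$ is a solution of the linear equation plus a smoother remainder.

\begin{proposition}\label{gain}
Let $\sigma\in\{-\frac12,0,\frac12,1,\dots\}$ with $\sigma\le r$, and suppose that $q\in X^\sigma[0]$. Let $k\ge0$ be the integer for which
\[
b:=\sigma+\tfrac12-k\in\{0,\tfrac12\}.
\]
Let $\alpha>0$, let $\theta\in\Cut_0$ be equal to $1$ on $[\alpha,\infty)$, and set
\[
w=\theta q,\qquad f=L_{w(0)}^k\,w_+(0).
\]
Then $f\in H^{r-k}$, and
\begin{equation}\label{decomp}
D^kq_+-U(\cdot)f\in X^b[\alpha].
\end{equation}
Moreover, the map $w(0)\mapsto f$ is continuous from $H^r$ to $H^{r-k}$.
\end{proposition}

\begin{proof}
We have $w(0)\in H^r$. The assertions on $f$ follow by applying \eqref{mult} $k$ times, with $r$ in place of $\sigma$ and $a=r,r-1,\dots,r-k+1$. As $r-k\ge-1/2$, we have $U(\cdot)f\in X^{-1/2}$. Note also that $\sigma\ge0$ when $b=1/2$, so the hypothesis on $q$ in Proposition \ref{oneside} is satisfied.

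Let $p=q-w=(1-\theta)q$. By \eqref{K},
\begin{equation}\label{p}
p_+=-K_\theta q\quad\text{on }[\alpha,\infty),\qquad\text{so}\qquad p_+\in L^\infty_TH^N[\alpha]\ \text{ for all }N.
\end{equation}

\smallskip
\noindent\underline{Case $k=0$}: The function $z=q_+-U(\cdot)f\in X^{-1/2}$ solves \eqref{lin} with $F=0$ and $z(0)=p_+(0)$. So \eqref{decomp} follows from \eqref{p} and Proposition \ref{oneside}.

\smallskip
\noindent\underline{Case $k\ge1$}: Now $\sigma\ge k-1/2\ge1/2$ and $w\in X^\sigma$. Fix $\theta_1\in\Cut_0$ with $\theta_1=1$ on $\supp\theta$, and define
\[
z_j=L_w^j\,w_+,\qquad 0\le j\le k.
\]
We shall apply Proposition \ref{oneside} to $z_k-U(\cdot)f$.

\smallskip
\noindent\underline{Part (a)}: \emph{Comparison of $z_k$ with $D^kw_+$.} By \eqref{mult}, $z_j\in L^\infty_TH^{\sigma-j}$ for $j\le k$. For $j\le k-1$ we have $\sigma-j\ge1/2$, and Lemma \ref{prod} gives
\[
H^{\sigma-j}\cdot H^\sigma\subset H^{\sigma-j-1/2},\qquad H^{\sigma-j}\cdot H^{\sigma+1/2}\subset H^{\sigma-j}.
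\]
Thus $wz_j\in X^{\sigma-j-1/2}$. Iterating $z_{j+1}=Dz_j-\Pi(wz_j)$, we get
\[
z_k=\Pi\zeta,\qquad \zeta=D^kw-\sum_{j=0}^{k-1}D^{k-1-j}(wz_j),
\]
and each term of the sum belongs to $X^{\sigma-k+1/2}=X^b$. Therefore
\begin{equation}\label{zk}
z_k-D^kw_+\in X^b,\qquad \zeta,\ z_k\in X^{b-1/2}\subset X^{-1/2}.
\end{equation}

\smallskip
\noindent\underline{Part (b)}: \emph{The equation for $w$.} A direct computation shows that $g:=\p_tw-\Nl(w)$ equals
\[
g=-[\hil;\theta]q''-\hil g_1+g_2,
\]
where
\[
g_1=2\theta'q'+\theta''q,\qquad g_2=2\theta(\theta-1)qq'+2\theta\theta'q^2+\nu\theta'q.
\]
The functions $g_1$ and $g_2$ are supported in a fixed compact subset of $(0,\alpha]$, and in both we may replace $q$ by $\theta_1q\in X^\sigma$. Since $H^\sigma\cdot H^{\sigma-1/2}\subset H^{\sigma-1}$, they belong to $L^2_TH^{\sigma-1}$. By \eqref{c1} and \eqref{pseudo},
\begin{equation}\label{g}
g\in L^2_TH^{\sigma-1},\qquad g\in L^2_TH^N[\alpha]\ \text{ for all }N.
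\end{equation}

\smallskip
\noindent\underline{Part (c)}: \emph{The equation for $z_k$.} Let $G_j=\p_tz_j-P_wz_j$. By \eqref{laxid} we have $\p_tL_w-[P_w;L_w]=-\To_g$, and
\[
G_0=\Pi g,\qquad G_{j+1}=L_wG_j-\To_gz_j=DG_j-\Pi(wG_j+gz_j).
\]
We claim that
\begin{equation}\label{G}
G_j\in L^2_TH^{\sigma-1-j},\qquad G_j\in L^2_TH^{\sigma+1-j}[\alpha],\qquad 0\le j\le k.
\end{equation}
For $j=0$ this follows from \eqref{g} and \eqref{pseudo}. Assume it for some $j\le k-1$. Both $\sigma-1-j$ and $\sigma+1-j$ lie in $[-1/2,\sigma+1]\subset[-\sigma,\sigma+1]$. So by \eqref{mult}, $wG_j$ belongs to $L^2_TH^{\sigma-2-j}$ and to $L^2_TH^{\sigma-j}[\alpha]$. The same is true of $gz_j$, by \eqref{g} and Lemma \ref{prod}, because $(\sigma-1)+(\sigma-j)\ge0$. Now \eqref{pseudo} gives \eqref{G} for $j+1$.

\smallskip
\noindent\underline{Part (d)}: \emph{Return from $P_w$ to $P$.} We have $\p_tz_k=Pz_k+F$, with
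\[
F=G_k+2\p_x\Pi(pz_k)-2p_+'z_k.
\]
We check that each of the three terms belongs to $L^2_TH^b[\alpha]$. For $G_k$ this follows from \eqref{G}.

Since $\zeta=\theta_1\zeta$, we have $z_k=\theta_1z_k+K_{\theta_1}\zeta$. Therefore
\[
pz_k=(\theta_1p)z_k+p\,K_{\theta_1}\zeta\in L^\infty_TH^{-1}.
\]
Here we used $\theta_1p\in L^\infty_TH^{1/2}$, the inclusion $H^{1/2}\cdot H^{-1/2}\subset H^{-1}$, and \eqref{c1}. As $pz_k$ vanishes on $[\alpha,\infty)$, \eqref{pseudo} shows that $\p_x\Pi(pz_k)\in L^\infty_TH^N[\alpha]$ for all $N$.

Lastly, $p_+'z_k=-z_k\,\p_xK_\theta q$ on $(\alpha,\infty)$ by \eqref{p}, and $z_k\in Y^b$ by \eqref{zk}. So \eqref{c2} gives $p_+'z_k\in L^2_TH^b[\alpha]$.

\smallskip
Thus $z=z_k-U(\cdot)f\in X^{-1/2}$ solves \eqref{lin} with $z(0)=0$ and $F\in L^2_TH^b[\alpha]$. By Proposition \ref{oneside}, $z\in X^b[\alpha]$. Since
\[
D^kq_+-U(\cdot)f=z+(D^kw_+-z_k)+D^kp_+,
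\]
\eqref{decomp} follows from \eqref{zk} and \eqref{p}.
\end{proof}

\noindent\underline{Step 5. Induction.}
By \eqref{base}, the hypothesis of Proposition \ref{gain} holds for $\sigma=-1/2$. Suppose that it holds for some $\sigma\le r$, and let $\rho=\min(r,\sigma+1/2)$. Then $-1/2\le\rho-k\le b$ and $f\in H^{\rho-k}$. Hence $U(\cdot)f\in X^{\rho-k}$ by Proposition \ref{global}, and \eqref{decomp} gives $D^kq_+\in X^{\rho-k}[\alpha]$. Also $q_+\in X^\sigma[0]$ by \eqref{pseudo}. It follows from \eqref{ell} that $q_+\in X^\rho[\alpha]$. Since $\alpha>0$ is arbitrary and $q=2\re q_+$, we get $q\in X^\rho[0]$.

After finitely many steps we reach \eqref{goal}. This proves \eqref{concl} for $u_0\in H^\infty(\R)$.

\medskip
\noindent\underline{Step 6. Passage to the limit.}
Let $u_0$ satisfy \eqref{hyp}. Let $u_0^n\in H^\infty(\R)$ be any real sequence that converges to $u_0$ in $H^s(\R)$ and in $H^r((x_0,\infty))$. Such sequences exist: convolve $u_0$ with an approximate identity supported in $(-1/n,0)$, so that the values on $(x_0,\infty)$ depend only on the restriction of $u_0$ to that half-line. We may assume that all $u_0^n$ satisfy \eqref{hyp} with $A+1$ in place of $A$.

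Define $q^n$ and $q$ by \eqref{scale}, with one value of $\lambda$. The bounds of Steps 1--5 hold for $q^n$ uniformly in $n$, and $q^n\to q$ in $C([0,T]:H^s)$ by Theorem A. We claim that
\begin{equation}\label{cauchy}
(\chi q^n)_n\ \text{ is a Cauchy sequence in $X^r$ for every }\chi\in\Cut_0.
\end{equation}

Choose $\alpha>0$ with $\chi\in\Cut_\alpha$, and apply Proposition \ref{gain} with the value of $\sigma$ for which $\sigma\le r<\sigma+1/2$. Then $a:=r-k$ satisfies $-1/2\le a<b$, and the corresponding functions $f^n$ converge in $H^a$. Given $\gamma>0$, a frequency cut-off independent of $n$ splits $f^n=f_1^n+f_2^n$, with $\|f_1^n\|_{H^a}\le\gamma$ and $\|f_2^n\|_{H^b}\le C_\gamma$. By Proposition \ref{global} and \eqref{decomp}, the function $d^n=\chi D^kq^n_+$ can be written as
\[
d^n=d_1^n+d_2^n,\qquad \|d_1^n\|_{X^a}\le C\gamma,\qquad\|d_2^n\|_{X^b}\le C_\gamma.
\]
Split $d^n-d^l$ and each $\phi_j(d^n-d^l)$ into frequencies below and above $R\ge1$. This gives
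\[
\|d^n-d^l\|_{X^a}\le C_R\|q^n-q^l\|_{L^\infty_TH^s}+C\gamma+C_\gamma R^{a-b}.
\]
Letting $n,l\to\infty$, then $R\to\infty$, and then $\gamma\to0$, we see that $(d^n)$ is Cauchy in $X^{r-k}$.

For $\tilde\chi\in\Cut_0$, the sequence $(\tilde\chi q^n_+)$ is bounded in $X^r$ and Cauchy in $L^\infty_TH^s$. By the same splitting it is Cauchy in $X^{r-1}$. Now \eqref{ell} shows that $(\chi q_+^n)$ is Cauchy in $X^r$, and \eqref{cauchy} follows.

The limit in \eqref{cauchy} is necessarily $\chi q$. Hence $\chi q$ belongs to $C([0,T]:H^r)$ and obeys the same bound in $X^r$ as the functions $\chi q^n$. Take $\chi=1$ on $[\epsilon/\lambda,\infty)$ and undo \eqref{scale}. We obtain \eqref{concl}, the continuity in time, and the convergence statement for smooth $u_0^n$.

If the data $u_0^n$ are not smooth, we use what has just been proved to choose smooth data $\tilde u_0^n$ within $1/n$ of $u_0^n$ in both norms, such that the left side of \eqref{concl} for $u^n-\tilde u^n$ is at most $1/n$. The smooth case applied to $\tilde u_0^n$ then gives the convergence of $u^n$. Theorem \ref{main} is proved. \qed

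\begin{proof}[Proof of Theorem \ref{kato} and of Corollaries \ref{cor1} and \ref{cor2}]
Apply Theorem \ref{main} with $r=s$, $v=0$, $\epsilon=1$ and $x_0=\beta-1$, both to $u(x,t)$ and to $u(-x,-t)$. The constant does not depend on $x_0$, so \eqref{katoest} follows. If smooth data $u_0^n$ converge to $u_0$ in $H^s$, then $u^n\to u$ in $L^2_{\rm loc}(\R^2)$ by the last assertion of Theorem \ref{main}. Hence $(u^n)^2\to u^2$ in $L^1_{\rm loc}(\R^2)$. The linear terms converge by Theorem A, so the equation passes to the limit.

In Corollary \ref{cor1}, suppose that $u(t)\in H^r((\beta,\infty))$ for some $t<t_1$. Theorem \ref{main}, with datum $u(t)$ and $v$ large, then gives $u(t_1)\in H^r((a,\infty))$, a contradiction.

In Corollary \ref{cor2} the hypothesis \eqref{hyp} holds for every $r$, and $v$ is arbitrary. Negative times are covered by Remark \ref{rem1}(b). Finally, $L^p(\R)\subset H^{1/2-1/p}(\R)$ for $1<p\le2$.
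\end{proof}

\end{document}
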